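\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{quest*}{Question}
\newtheorem{rem}[prop]{Remark}

\title[Spectral gaps, decay and the Haagerup property]{Uniform spectral gaps, decay of matrix coefficients and the Haagerup property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
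\maketitle

\begin{abstract}
A group has the Haagerup property when the constant function $1$ is a pointwise limit of positive definite functions vanishing at infinity. We show that no rate of decay can be required of these functions. Given any sequence tending to zero, we construct a finitely generated group, acting properly on a CAT(0) cube complex, on which every positive definite function close to $1$ on the generators decays no faster than that sequence. In particular there is a group with the Haagerup property whose $\ell^p$-representations, $p<\infty$, have a spectral gap independent of $p$, and so are not dense among all unitary representations. It also follows that $c_0$ is the only symmetric ideal for which the Brown--Guentner characterisation of the Haagerup property holds. A variant of the construction gives a non-exact group whose $\ell^p$-representations are dense.
\end{abstract}

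{\small \textbf{Key words:} Haagerup property, positive definite functions, spectral gap, exotic group $C^*$-algebras, expanders, graphical small cancellation.}

\tableofcontents

\section{Introduction}
A unitary representation $\pi$ of a countable group $\Ga$ can be far from the trivial one in two ways. Its matrix coefficients may decay, or it may have a \emph{spectral gap}, meaning that $\|\pi(\mu)\|<1$ for some finitely supported probability measure $\mu$.

On a non-amenable group, fast decay forces a gap. If $\pi$ has a dense set of coefficients in $\ell^p(\Ga)$ with $p<\infty$, then a tensor power of $\pi$ is weakly contained in the regular representation \cite{CHH}, and this gives a gap whose size depends on $p$. Decay alone does not suffice: $\Ga$ has the \emph{Haagerup property} exactly when some representation with coefficients in $c_0(\Ga)$ has almost invariant vectors \cite{CCJJV}. This paper concerns the range between $\ell^p$ and $c_0$.

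\subsection{Ideal completions}\hfill\break
Let $D$ be a translation invariant ideal of $\ell^\infty(\Ga)$. Following Brown and Guentner \cite{BG}, call $\pi$ a \emph{$D$-representation} if its coefficients belong to $D$ for all vectors in a dense subspace. Let $C^*_D(\Ga)$ be the completion of $\BC[\Ga]$ for the norm $\|f\|_D=\sup\|\pi(f)\|$, the supremum being over all $D$-representations. It is shown in \cite{BG} that, for $p<\infty$, one has $C^*_{\ell^p}(\Ga)=C^*(\Ga)$ if and only if $\Ga$ is amenable, while $C^*_{c_0}(\Ga)=C^*(\Ga)$ if and only if $\Ga$ has the Haagerup property.

Say that \emph{the $\ell^p$-representations of $\Ga$ are dense} if
$$\sup_{p<\infty}\|f\|_{\ell^p}=\|f\|_{C^*(\Ga)}\qquad\text{for all } f\in\BC[\Ga].$$
This implies the Haagerup property. It holds as soon as there are positive definite functions in $\bigcup_{p<\infty}\ell^p(\Ga)$ converging pointwise to $1$, since one can multiply any positive definite function by them. Buss, Echterhoff and Willett \cite{BEW}, discussing which features of the $\ell^p$-completions of free groups persist in other groups, note that such functions come from proper cocompact actions on CAT(0) cube complexes and on real hyperbolic spaces. The integrable Haagerup property of Samei and Wiersma \cite{SW} provides them too. To our knowledge the following has remained open.

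\begin{quest*}
Are the $\ell^p$-representations of every group with the Haagerup property dense? More generally, can $c_0$ be replaced by a smaller ideal in the theorem of Brown and Guentner?
\end{quest*}

\subsection{An example: free groups and amenable groups}\hfill\break
On the free group of rank $d\geq2$ the function $e^{-t|g|}$ is positive definite \cite{Haa}. It lies in $\ell^p$ when $pt>\log(2d-1)$ and tends to $1$ as $t\to0$. So the $\ell^p$-representations are dense and their spectral gap closes as $p\to\infty$, although the algebras $C^*_{\ell^p}$, $p\geq 2$, are pairwise distinct completions \cite{Oka}.

One might look for a counterexample among groups whose proper cocycles all grow slowly. There are amenable groups of this kind \cite{Aus,OO}. But on an amenable group $1$ is a limit of finitely supported positive definite functions, so slow cocycles are not by themselves an obstruction.

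\subsection{Statement of results}
\subsubsection{Rates of decay}
The decreasing rearrangement of a bounded function $f$ on a set is
$$f^*(j)=\sup\big\{t\geq0:\ |\{x:|f(x)|\geq t\}|\geq j\big\},\qquad j\geq1 .$$

\begin{defn*}
A positive definite kernel $k$ on the vertices of a graph is \emph{$\e$-flat} if $k(x,x)=1$ for all $x$, and $\Re k(x,y)\geq1-\e$ whenever $x$ and $y$ are adjacent. We write $k^*(j)=\sup_x k(x,\cdot)^*(j)$.
\end{defn*}

If $\phi$ is a positive definite function on $\Ga=\langle S\rangle$ with $\phi(1)=1$ and $\Re\phi\geq1-\e$ on $S$, then $k(g,h)=\phi(g^{-1}h)$ is $\e$-flat on $\Cay(\Ga,S)$, and $k^*=\phi^*$.

\begin{thm}\label{thm:rate}
There are $\e>0$ and a finite set $S$ with the following property. For every sequence $\omega_j\to0$ there are a group $\Ga$ generated by $S$ and an integer $j_1$ such that:
\begin{enumerate}
\item $\Ga$ acts properly on a CAT(0) cube complex and has the Haagerup property;
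\item every $\e$-flat kernel $k$ on $\Cay(\Ga,S)$ satisfies $k^*(j)\geq\omega_j$ for all $j\geq j_1$.
\end{enumerate}
\end{thm}

No invariance is assumed in (2). Recall that a finitely generated group is exact if and only if it has $\e$-flat kernels of finite width for all $\e>0$ \cite{Oz}. Arzhantseva, Guentner and \v Spakula \cite{AGS} found bounded geometry spaces without such kernels that embed coarsely in Hilbert space. Arzhantseva and Osajda \cite{AO,Osa} then obtained non-exact groups with the Haagerup property. These results exclude kernels of finite width. Theorem \ref{thm:rate} excludes any prescribed rate of decay.

\subsubsection{Spectral gaps and completions}
Both parts of the question have a negative answer.

\begin{thm}\label{thm:gap}
There are a finitely generated group $\Ga$ with the Haagerup property, a finitely supported symmetric probability measure $\mu$ on $\Ga$ and $\theta<1$ such that
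$$\|\pi(\mu)\|\leq\theta\quad\text{for every $p<\infty$ and every $\ell^p$-representation $\pi$.}$$
In particular the $\ell^p$-representations of $\Ga$ are not dense. Such $\mu$ and $\theta$ also exist for every countable group into which $\Ga$ embeds coarsely.
\end{thm}

A \emph{symmetric ideal} is a non-zero subspace $D\subset c_0(\BN)$ such that $x\in D$, $y\in c_0(\BN)$ and $y^*\leq x^*$ imply $y\in D$. Examples are the $\ell^p$ spaces, their union, and the Lorentz and Orlicz sequence spaces contained in $c_0$. On a countably infinite group, $D$ defines the ideal $\{f\in c_0(\Ga):f^*\in D\}$, which we also call $D$.

\begin{thm}\label{thm:ideal}
Let $D$ be a symmetric ideal. Then $C^*_D(\Ga)=C^*(\Ga)$ for all infinite finitely generated groups $\Ga$ with the Haagerup property if and only if $D=c_0$.
\end{thm}

The groups in these theorems are not exact, but this is not what causes the gap:

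\begin{thm}\label{thm:dense}
There is a finitely generated non-exact group with a conditionally negative definite function $\psi$ such that $e^{-t\psi}\in\bigcup_{p<\infty}\ell^p$ for all $t>0$. In particular its $\ell^p$-representations are dense.
\end{thm}

\subsubsection{The method}
As in \cite{AGS,AO,Osa}, we use $\BF_2$-homology covers of graphs of large girth, and we make them the relators of a graphical small cancellation presentation. The new ingredient is the choice of base graph. It is an expander which is also tiled by $N$ copies of a smaller expander with $m$ vertices, and $N$ is arbitrarily large compared with $m$.

A flat kernel on the cover gives a spectral measure on the characters of the deck group at each vertex of the base. Expansion of a tile forces the measures on that tile to have a Fourier coefficient bounded below in terms of $m$ alone. Expansion of the whole graph makes the measures at most vertices nearly equal. So a single measure has about $N$ such coefficients. This use of spectral measures is modelled on proofs of relative property (T), see \cite{Bur,CI}; for Poincar\'e inequalities relative to a subgroup see also \cite{AT}.

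\subsection{Organisation of the paper}\hfill\break
Section \ref{sec:prelim} collects the results we quote. The groups are constructed in Section \ref{sec:const}, and Section \ref{sec:walls} shows that they have the Haagerup property. Section \ref{sec:decay} contains the estimate on kernels and the proofs of the four theorems.

\subsection{Notations and symbols}\hfill\break
A path is \emph{reduced} if it does not backtrack, and $|\gamma|$ is the length of a path $\gamma$. Graph distances are written $d$. On a finite regular graph, $\BE_x$ is the average over vertices, $\BE_{x,y}$ the average over all pairs of vertices, and $\BE_{x\sim y}$ the average over oriented edges.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expanders}\label{sub:exp}\hfill\break
For $0<\kappa\leq1$, a finite regular graph is a \emph{$\kappa$-expander} if every function $f$ on its vertices satisfies
$$\BE_{x,y}|f(x)-f(y)|^2\leq\kappa^{-1}\,\BE_{x\sim y}|f(x)-f(y)|^2 .$$

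Fix $r_1,r_2,b_1,b_2\in SL_2(\BZ)$ which freely generate a free group. We call $r_1,r_2$ \emph{red} and $b_1,b_2$ \emph{blue}. Each pair generates a Zariski dense subgroup. Strong approximation \cite{MVW} and the theorem of Bourgain, Gamburd and Sarnak \cite{BGS} give $\kappa>0$ and $\ell_0$ such that:
\begin{quote}
if $q>1$ is square-free and has no prime factor below $\ell_0$, then the red pair and the blue pair each generate $SL_2(\BZ/q)$, and both Cayley graphs are $\kappa$-expanders.
\end{quote}
This $\kappa$ is fixed from now on.

For a prime $\ell\geq\ell_0$, let $Y(\ell)$ be the Cayley graph of $SL_2(\BZ/\ell)$ for all four generators. Its diameter is $O(\log\ell)$ by expansion. Its girth is at least a positive constant times $\log\ell$, because the entries of a word in the generators grow at most exponentially with its length \cite{Mar}. We enlarge $\ell_0$ so that the girth is at least $3$.

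\subsection{Homology covers}\label{sub:hom}\hfill\break
Let $X$ be a finite connected graph of girth $\rho\geq3$. Its \emph{homology cover} $Z\to X$ is the regular cover with deck group $H_1(X;\BF_2)$. A path in $Z$ is closed if and only if its projection traverses every edge an even number of times.

A \emph{wall} of $Z$ is the set of edges lying over one edge of $X$. Closed paths cross each wall an even number of times. A wall \emph{separates} two vertices if the paths between them cross it an odd number of times. The following facts are from \cite{AGS}.

\begin{lem}\label{lem:hom}
\begin{enumerate}
\item If $x,x'$ are endpoints of two distinct edges of a wall, then $d(x,x')\geq\rho-1$.
\item Two vertices $z,z'$ of $Z$ are separated by at least $\min\{d(z,z'),\rho\}$ walls.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The second edge has an endpoint $x''\neq x$ in the fibre of $x$. A geodesic from $x$ to $x''$ projects to a reduced closed path, so $d(x,x'')\geq\rho$.

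(2) The separating walls correspond to a set $E$ of edges of $X$, whose boundary modulo $2$ is the sum of the images of $z$ and $z'$. If $E$ contains a cycle, then $|E|\geq\rho$. Otherwise $E$ is a simple path, possibly empty, and it lifts to a path from $z$ to $z'$.
\end{proof}

\subsection{Graphical small cancellation}\hfill\break
A \emph{labelling} of a graph by $S$ assigns letters of $S\sqcup S^{-1}$ to the oriented edges, with inverse letters on opposite edges. We always assume that distinct edges with the same origin have distinct labels.

\begin{thm*}[Osajda {\cite[Thm. 1]{Osa}}]
Let $(Y_n)$ be finite connected graphs of uniformly bounded degree such that $\girth Y_n\to\infty$ and $\diam Y_n/\girth Y_n$ is bounded. After passing to a subsequence, $\bigsqcup_nY_n$ has a labelling by a finite set with the following property. For each $n$, a word read along a reduced path of $Y_n$ of length at least $\frac16\girth Y_n$ is read along no other path.
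\end{thm*}

A graph $\Theta$ labelled by $S$ defines the group
$$\Ga=\langle S\mid\text{labels of closed paths in }\Theta\rangle .$$
A \emph{relator} is the image of a label-preserving map from a component of $\Theta$ to $\Cay(\Ga,S)$. A \emph{piece} is a reduced path of $\Theta$ whose label is also read along a path that is not its image under a label-preserving automorphism of $\Theta$. The condition $Gr'(\frac16)$ requires every piece contained in a simple cycle $c$ to be shorter than $|c|/6$.

\begin{prop}\label{prop:sc}
Assume that $\Theta$ satisfies $Gr'(\frac16)$.
\begin{enumerate}
\item Every label-preserving map from a component of $\Theta$ to $\Cay(\Ga,S)$ is an isometric embedding with convex image.
\item A simple cycle of $\Cay(\Ga,S)$ either lies in a relator, or contains two edge-disjoint subpaths each of which is completed to a simple cycle of some relator by at most three pieces.
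\end{enumerate}
\end{prop}

Part (1) is \cite[Lem. 2.15]{GS}. Part (2) is Greendlinger's lemma. By \cite[Lem. 2.13]{Gru}, the cycle bounds a disc diagram whose faces are simple cycles of $\Theta$ and whose interior arcs are pieces. If there is more than one face, the curvature formula \cite[Thm. V.4.3]{LS} gives two faces with a single exterior arc and at most three interior arcs.

\section{Construction of the groups}\label{sec:const}

\subsection{The graphs}\label{sub:graphs}\hfill\break
Apply Osajda's theorem to the graphs $Y(\ell)$. We get a finite set $S$, primes $\ell_1<\ell_2<\cdots$, a labelling of the graphs $Y_n=Y(\ell_n)$, and integers $L_n\geq1$ such that
\begin{equation}\label{eq:unique}
\begin{gathered}
\text{the label of a reduced path of length $\geq L_n$ in $Y_n$}\\
\text{is read along no other path of $\textstyle\bigsqcup_iY_i$.}
\end{gathered}
\end{equation}
This labelling is unrelated to the colours. Next choose primes $\ell_n'>\ell_n$ with
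$$\girth Y(\ell'_n)\geq\max\{n,\,8^{3L_n+2}\},$$
and put $m_n=|SL_2(\BZ/\ell_n\ell_n')|$. These data are fixed once and for all.

The free parameter is a sequence $(q_n)$, where each $q_n$ is either $1$ or a prime larger than $\ell_n'$. Put $N_n=|SL_2(\BZ/q_n)|$. Let $X_n$ be the Cayley graph of
$$SL_2(\BZ/\ell_n\ell_n')\times SL_2(\BZ/q_n)$$
for the red generators $(r_1,1),(r_2,1)$ and the blue generators $(b_1,b_1),(b_2,b_2)$. By Subsection \ref{sub:exp} and the Chinese remainder theorem, $X_n$ is of type $(m_n,N_n)$ in the following sense.

\begin{defn*}
An $8$-regular finite simple graph with red and blue edges is of \emph{type $(m,N)$} if:
\begin{itemize}
\item the blue edges form a $4$-regular $\kappa$-expander on the whole vertex set;
\item the red edges form $N$ disjoint $4$-regular $\kappa$-expanders, each with $m$ vertices, which cover the vertex set.
\end{itemize}
\end{defn*}

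The graph $X_n$ is a regular cover of $Y_n$ and of $Y(\ell'_n)$. Hence
\begin{equation}\label{eq:girth}
\rho_n:=\girth X_n\geq\max\{n,\,8^{3L_n+2}\},
\end{equation}
and in particular $\rho_n>100L_n$.

Let $Z_n$ be the homology cover of $X_n$. Since $\pi_1Z_n$ is characteristic in $\pi_1X_n$, the cover $Z_n\to Y_n$ is regular, and its deck transformations permute the walls of $Z_n$. Give $Z_n$ the labelling lifted from $Y_n$, and let $\Ga$ be the group defined by $\Theta=\bigsqcup_nZ_n$.

\subsection{The relators}\hfill\break
Suppose that a reduced path of length at least $L_n$ in $Z_n$ has the same label as a path in $Z_i$. By \eqref{eq:unique} the two paths have the same projection to $\bigsqcup_j Y_j$. So $i=n$, and they differ by a deck transformation of $Z_n\to Y_n$. This has three consequences.

First, pieces in $Z_n$ are shorter than $L_n$. So $\Theta$ satisfies $Gr'(\frac16)$ and Proposition \ref{prop:sc} applies.

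Second, a relator $R$ is a copy of $Z_n$ for a unique $n$, and the identification is unique up to a deck transformation. We may therefore speak of the walls of $R$, and write $L(R)=L_n$ and $\rho(R)=\rho_n$.

Third, for relators $R\neq R'$,
\begin{equation}\label{eq:overlap}
\text{every reduced path in $R\cap R'$ is shorter than }\min\{L(R),L(R')\}.
\end{equation}

Call a reduced path $\sigma$ in a relator $R$ a \emph{shell} if $|\sigma|\geq\rho(R)-3L(R)$ and its endpoints are at distance at most $3L(R)$. A geodesic is never a shell. By Proposition \ref{prop:sc}(2), a simple cycle of $\Cay(\Ga,S)$ either lies in a relator, and is then a shell when based at any of its vertices, or contains two edge-disjoint shells. In particular the Cayley graph has no loops or multiple edges.

\section{Walls and the Haagerup property}\label{sec:walls}
This section follows the strategy of Wise \cite{Wise} and of Arzhantseva and Osajda \cite{AO,Osa}. We give a full proof, because we need it for arbitrary $(q_n)$ and we also need the estimate \eqref{eq:lower}.

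Consider the equivalence relation on the edges of $\Cay(\Ga,S)$ generated by lying in a common wall of a relator. Call its classes \emph{global walls}. A global wall meets each relator in a union of walls of that relator, so closed paths in relators cross it an even number of times. By the definition of $\Ga$, all closed paths then cross it an even number of times.

Each global wall thus splits $\Ga$ into two parts. Let $\psi(g)$ be the number of global walls separating $1$ from $g$. It is at most the word length $|g|$. The set of global walls is $\Ga$-invariant, so $\psi$ is conditionally negative definite. If $\psi$ is proper, then $\Ga$ has the Haagerup property and acts properly on a CAT(0) cube complex \cite{CCJJV,CN,Nic}.

\subsection{Chains of relators}

\begin{lem}\label{lem:chain}
Let $R_1,\dots,R_t$ be relators with $R_i\neq R_{i+1}$. Let $x_0,\dots,x_t$ be vertices such that $x_{i-1},x_i\in R_i$ and $d(x_{i-1},x_i)\geq3L(R_i)$ for all $i$. If $\gamma$ is a geodesic from $x_0$ to $x_t$ and $y$ is its last vertex in $R_1$, then $d(y,x_1)<3L(R_1)$.
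\end{lem}
\begin{proof}
Suppose not. Replacing $x_0$ by $y$, we may assume that $\gamma$ is trivial or starts with an edge outside $R_1$.

Join each $x_{i-1}$ to $x_i$ by a geodesic in $R_i$, and cancel the backtracking at the junctions. By \eqref{eq:overlap} this leaves a reduced path $\alpha=\beta_1\cdots\beta_t$ from $x_0$ to $x_t$, where $\beta_i$ is a geodesic in $R_i$ with $|\beta_i|>L(R_i)$. Again by \eqref{eq:overlap}, $R_i$ is the only relator containing $\beta_i$.

\emph{No subpath of $\alpha$ is a shell.} Let $\sigma$ be a subpath of $\alpha$ which is a shell in $R$, and put $L=L(R)$. If $\sigma$ contains $\beta_i$ then $R_i=R$, and this cannot happen for two consecutive indices. So $\sigma=\sigma^-\sigma^0\sigma^+$, where $\sigma^0$ is a geodesic and each of $\sigma^\pm$ is trivial or lies in a relator other than $R$. Then $|\sigma^\pm|<L$, so $|\sigma^0|\leq5L$ and $|\sigma|\leq7L<\rho(R)-3L$. This is a contradiction.

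It follows that $\alpha$ is injective. Indeed, a shortest closed subpath would be a simple cycle. It would be a shell, or it would contain two edge-disjoint shells, one of which does not pass through the base point and so is a subpath of $\alpha$. In particular $x_0\neq x_t$, and $\gamma$ is not trivial.

Let $z$ be the first vertex of $\alpha$ after $x_0$ that lies on $\gamma$. The parts of $\alpha$ and $\gamma$ between $x_0$ and $z$ start with different edges, so they form a simple cycle $c$. Neither part contains a shell. Hence, if $c$ contains two edge-disjoint shells, one passes through $x_0$ and the other through $z$. If $c$ lies in a relator, base it at $z$. In both cases we find a shell $(\alpha')^{-1}\gamma'$ in some relator $R$, where $\alpha'$ and $\gamma'$ are non-trivial initial segments of $\alpha$ and $\gamma$.

Put $L=L(R)$. The first edge of $\gamma$ lies in $R$, so $R\neq R_1$. Thus $\alpha'$ does not contain $\beta_1$. So it lies in $R\cap R_1$ and $|\alpha'|<L$. As $\gamma'$ is a geodesic, $|\gamma'|\leq4L$. The shell then has length at most $5L<\rho(R)-3L$, a contradiction.
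\end{proof}

Now fix $g\in\Ga$ and a geodesic $\gamma$ from $1$ to $g$. For a relator $R$, the intersection $\gamma_R=\gamma\cap R$ is empty or a segment, by convexity. Call $R$ \emph{long} if $|\gamma_R|\geq\rho(R)/2$.

\begin{lem}\label{lem:return}
Let $e\neq e'$ be edges of $\gamma$ in the same global wall. Then $e$ lies in a long relator $R$ such that the wall of $R$ through $e$ either contains $e'$, or has a vertex at distance less than $3L(R)$ from an endpoint of $\gamma_R$.
\end{lem}
\begin{proof}
Take a shortest sequence $e=e_0,e_1,\dots,e_t=e'$ such that $e_{i-1}$ and $e_i$ lie in a common wall of a relator $R_i$. By minimality $e_{i-1}\neq e_i$ and $R_i\neq R_{i+1}$. Let $x_i$ be an endpoint of $e_i$. Lemma \ref{lem:hom}(1) gives $d(x_{i-1},x_i)\geq\rho(R_i)-1$.

Follow $\gamma$ from $x_0$ to $x_t$, and let $y$ be the last vertex met in $R_1$. By Lemma \ref{lem:chain}, $d(y,x_1)<3L(R_1)$. So $d(x_0,y)\geq\rho(R_1)-1-3L(R_1)$, and $R_1$ is long. If $t=1$ we are done.

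Let $t\geq2$. Lemma \ref{lem:chain}, applied to $R_2,\dots,R_t$, shows in the same way that a geodesic from $x_1$ to $x_t$ has a segment of length at least $L(R_2)$ in $R_2$. If $x_t$ were in $R_1$, this geodesic would lie in $R_1$, contradicting \eqref{eq:overlap}. So $\gamma$ leaves $R_1$ at $y$. Thus $y$ is an endpoint of $\gamma_{R_1}$, and $R=R_1$ works.
\end{proof}

\subsection{Properness}\hfill\break
For a long relator $R$, let $\tau(R)$ be the number of walls of $R$ separating the endpoints of $\gamma_R$. By Lemma \ref{lem:hom}(2), $\tau(R)\geq\rho(R)/2$. Let $\tau_0$ be the number of edges of $\gamma$ that lie in no long relator.

\begin{prop}\label{prop:proper}
We have
\begin{equation}\label{eq:lower}
\psi(g)\geq\tau_0+\tfrac12\sum_{R\text{ long}}\tau(R).
\end{equation}
The function $\psi$ is proper.
\end{prop}
\begin{proof}
Let $R$ be long and $L=L(R)$. Call a wall of $R$ \emph{good} if it separates the endpoints of $\gamma_R$ and has no vertex at distance less than $3L$ from either of them. Since $R$ is $8$-regular, the second condition excludes at most $2\cdot8^{3L+1}$ walls. By \eqref{eq:girth} this is at most $\rho(R)/4\leq\tau(R)/2$. So $R$ has at least $\tau(R)/2$ good walls.

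Let $R'\neq R$ be another long relator. By \eqref{eq:overlap}, $\gamma_{R'}$ is not contained in $\gamma_R$. So $\gamma_R\cap\gamma_{R'}$, if non-empty, is a segment shorter than $L$ which contains an endpoint of $\gamma_R$. Hence an edge of $\gamma$ in a good wall of $R$ lies in no other long relator.

By Lemma \ref{lem:return}, the global wall containing a good wall $w$ therefore meets $\gamma$ exactly in the edges of $w\cap\gamma$, and there is an odd number of these. The same lemma shows that if an edge of $\gamma$ lies in no long relator, then its global wall meets $\gamma$ in that edge only. All these global walls separate $1$ from $g$. They are distinct, because their intersections with $\gamma$ are disjoint. This proves \eqref{eq:lower}.

If $\psi(g)\leq M$, then $\tau_0\leq M$, there are at most $M$ long relators, and each has $\rho(R)\leq4M$. Since $\rho_n\geq n$, we get
$$|g|\leq M+M\max_{n\leq4M}\diam Z_n .\qedhere$$
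\end{proof}

\section{Decay bounds and spectral gaps}\label{sec:decay}
Put $\delta=\kappa/60$ and $\e=\kappa/1000$.

\subsection{Signings of an expander}\hfill\break
A \emph{signing} of a finite connected graph $U$ is a function $\sigma$ from its unoriented edges to $\{\pm1\}$. To \emph{switch} $\sigma$ is to multiply $\sigma(xy)$ by $s(x)s(y)$, for some function $s$ with values $\pm1$. Taking products along cycles identifies signings modulo switching with the characters of $H_1(U;\BF_2)$.

For a regular graph $U$ and a character $\chi$ represented by $\sigma$, put
$$\lambda_U(\chi)=\min_{f\neq0}\frac{\BE_{x\sim y}|f(x)-\sigma(xy)f(y)|^2}{\BE_x|f(x)|^2}.$$
This does not depend on $\sigma$. The minimum is the same for real, complex or Hilbert space valued functions.

\begin{lem}\label{lem:sign}
Let $U$ be a $4$-regular simple graph on $m$ vertices which is a $\kappa$-expander. Then at most a quarter of the $2^{m+1}$ characters of $H_1(U;\BF_2)$ satisfy $\lambda_U(\chi)\leq\delta$.
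\end{lem}
\begin{proof}
Let $\lambda_U(\chi)\leq\delta$, and take a real minimiser $f$ with $\BE_xf(x)^2=1$. After switching we may assume $f\geq0$. Then $\BE_{x\sim y}|f(x)-f(y)|^2\leq\delta$. By expansion the variance $V$ of $f$ is at most $\delta/2\kappa$, so its mean $\bar f$ satisfies $\bar f^2=1-V\geq\frac12$.

For any edge $xy$,
$$4\bar f^2\leq3\big[(f(x)+f(y))^2+(f(x)-\bar f)^2+(f(y)-\bar f)^2\big].$$
Sum this over the negative edges. If they form a proportion $t$ of all edges, we get $2t\leq3(\delta+2V)\leq6\delta/\kappa$, that is, $t\leq1/20$.

The graph has $2m$ edges, and the binary entropy of $1/20$ is less than $0.29$. So there are at most $2^{0.58m}$ signings with $t\leq 1/20$. As $m\geq5$, this is at most $2^{m-1}$.
\end{proof}

\subsection{Kernels on homology covers}

\begin{prop}\label{prop:kernel}
Let $X$ be a graph of type $(m,N)$, let $Z$ be its homology cover, and put $c=2^{-m-3}$. For every $\e$-flat kernel $k$ on $Z$ there is a vertex $z$ such that $|k(z,z')|\geq c$ for at least $cN$ vertices $z'$.
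\end{prop}
\begin{proof}
Let $A=H_1(X;\BF_2)$ be the deck group and $\widehat A$ its dual. Let $U_1,\dots,U_N$ be the red components, and put $A_i=H_1(U_i;\BF_2)\subset A$. The $U_i$ are disjoint, so $A_i\cap A_j=0$ for $i\neq j$.

The averaged kernel
$$\bar k(z,z')=\frac1{|A|}\sum_{a\in A}k(az,az')$$
is $\e$-flat and $A$-invariant. So $\bar k(z,z')=\langle F(z),F(z')\rangle$, where the $F(z)$ are unit vectors in a unitary representation $\pi$ of $A$ and $F(az)=\pi(a)F(z)$. For adjacent $z,z'$ we have $\|F(z)-F(z')\|^2\leq2\e$.

Let $P_\chi$ be the spectral projection of $\pi$ for $\chi\in\widehat A$. Choose a lift $z_x$ of each vertex $x$ of $X$, and put
$$f_\chi(x)=P_\chi F(z_x),\qquad \nu_x(\chi)=\|f_\chi(x)\|^2 .$$
Each $\nu_x$ is a probability measure on $\widehat A$, with Fourier coefficients
\begin{equation}\label{eq:fourier}
\widehat\nu_x(a)=\sum_\chi\chi(a)\nu_x(\chi)=\bar k(az_x,z_x).
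\end{equation}
The lift of an edge $xy$ starting at $z_x$ ends at $a_{xy}z_y$ for some $a_{xy}\in A$. The signing $\sigma_\chi(xy)=\chi(a_{xy})$ represents $\chi$, and
\begin{equation}\label{eq:energy}
\sum_\chi\|f_\chi(x)-\sigma_\chi(xy)f_\chi(y)\|^2=\|F(z_x)-F(a_{xy}z_y)\|^2\leq2\e .
\end{equation}

\smallskip
\emph{Step 1: the red edges.} Let $B_i\subset\widehat A$ be the set of $\chi$ with $\lambda_{U_i}(\chi|_{A_i})\leq\delta$. Averaging \eqref{eq:energy} over the edges of $U_i$ gives
$$\BE_{y\in U_i}\sum_\chi\lambda_{U_i}(\chi|_{A_i})\,\nu_y(\chi)\leq2\e .$$
By Markov's inequality,
\begin{equation}\label{eq:red}
\BE_{y\in U_i}\,\nu_y(B_i)\geq1-2\e/\delta=0.88 .
\end{equation}

\smallskip
\emph{Step 2: the blue edges.} By \eqref{eq:energy}, $\|\sqrt{\nu_x}-\sqrt{\nu_y}\|_2^2\leq2\e$ for adjacent $x,y$. Apply the expander inequality of the blue graph to each function $x\mapsto\sqrt{\nu_x(\chi)}$ and sum over $\chi$. This gives a vertex $o$ with
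$$\BE_y\|\sqrt{\nu_o}-\sqrt{\nu_y}\|_2^2\leq2\e/\kappa=0.002 .$$
For every $B\subset\widehat A$, the Cauchy--Schwarz inequality gives
$$|\nu_o(B)-\nu_y(B)|\leq\tfrac12\|\nu_o-\nu_y\|_1\leq\|\sqrt{\nu_o}-\sqrt{\nu_y}\|_2 .$$
The $U_i$ partition the vertices into sets of equal size, so \eqref{eq:red} yields
$$\frac1N\sum_{i=1}^N\nu_o(B_i)\geq0.88-\sqrt{0.002}>\frac34 .$$
Hence the set $I=\{i:\nu_o(B_i)\geq\frac12\}$ has at least $N/2$ elements.

\smallskip
\emph{Step 3: Fourier coefficients.} Let $i\in I$. By Lemma \ref{lem:sign}, $B_i$ is the preimage of a set $B_i'\subset\widehat{A_i}$ with $|B'_i|\leq|A_i|/4$. Fourier inversion on $A_i$ gives
$$\frac12\leq\nu_o(B_i)=\frac1{|A_i|}\sum_{a\in A_i}\widehat\nu_o(a)\sum_{\chi\in B_i'}\chi(a)\leq\frac14\sum_{a\in A_i}|\widehat\nu_o(a)| .$$
Since $\widehat\nu_o(0)=1$ and $|A_i|=2^{m+1}$, there is $a_i\in A_i\setminus\{0\}$ with $|\widehat\nu_o(a_i)|\geq2^{-m-1}=4c$. The elements $a_i$, $i\in I$, are distinct.

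By \eqref{eq:fourier}, $\sum_{i\in I}|\bar k(a_iz_o,z_o)|\geq4c|I|$. As $A$ is abelian, the definition of $\bar k$ provides a vertex $z\in Az_o$ with $\sum_{i\in I}|k(a_iz,z)|\geq4c|I|$. Each term is at most $1$, so at least $3c|I|\geq cN$ terms are at least $c$. The vertices $a_iz$ are distinct, which ends the proof.
\end{proof}

\subsection{Rates, gaps and ideals}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $c_n=2^{-m_n-3}$. These numbers do not depend on $(q_n)$. Choose integers $j_1<j_2<\cdots$ such that $\omega_j\leq c_{n+1}$ for all $j\geq j_n$. Then choose primes $q_n>\ell_n'$ so large that $c_nN_n\geq j_n$, and let $\Ga$ be the group of Subsection \ref{sub:graphs}. Assertion (1) follows from Proposition \ref{prop:proper}.

Let $k$ be an $\e$-flat kernel on $\Cay(\Ga,S)$. By Proposition \ref{prop:sc}(1) it restricts to an $\e$-flat kernel on a copy of each $Z_n$. Proposition \ref{prop:kernel} gives $k^*(j_n)\geq c_n$ for all $n$. So for $j_n\leq j\leq j_{n+1}$,
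$$k^*(j)\geq k^*(j_{n+1})\geq c_{n+1}\geq\omega_j .\qedhere$$
\end{proof}

To pass to representations we use the following remark.

\begin{lem}\label{lem:gap}
Let $T$ be a non-empty finite subset of a countable group $\Lambda$, and $D$ a translation invariant ideal of $\ell^\infty(\Lambda)$. Assume that no positive definite $\phi\in D$ has $\phi(1)=1$ and $\Re\phi\geq1-\e$ on $T$. Put
$$\mu=\tfrac12\delta_1+\frac1{4|T|}\sum_{t\in T}(\delta_t+\delta_{t^{-1}}).$$
Then $\|\mu\|_D\leq1-\e/(2|T|)$, whereas $\|\mu\|_{C^*(\Lambda)}=1$.
\end{lem}
\begin{proof}
Let $\pi$ be a $D$-representation. For a dense set of unit vectors $v$, some $t\in T$ has $\Re\langle\pi(t)v,v\rangle<1-\e$, and so $\langle\pi(\mu)v,v\rangle\leq1-\e/(2|T|)$. Since $\pi(\mu)$ is a positive operator, this bounds its norm. The last assertion follows from the trivial representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
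Take $\Ga$ from Theorem \ref{thm:rate} with $\omega_j=1/\log(j+1)$. Let $\iota:\Ga\to\Lambda$ be a coarse embedding into a countable group, for instance the identity map. The fibres of $\iota$ have at most $M$ elements for some $M$, and the set
$$T=\{\iota(g)^{-1}\iota(gs):g\in\Ga,\ s\in S\cup S^{-1}\}$$
is finite.

Suppose that $\phi\in\ell^p(\Lambda)$ is positive definite, with $\phi(1)=1$ and $\Re\phi\geq1-\e$ on $T$. The kernel $k(g,h)=\phi(\iota(g)^{-1}\iota(h))$ is $\e$-flat, and $\sum_h|k(g,h)|^p\leq M\|\phi\|_p^p$ for all $g$. Thus $k^*(j)=O(j^{-1/p})$, contradicting Theorem \ref{thm:rate}(2). So Lemma \ref{lem:gap} applies to every $D=\ell^p$ with $p<\infty$, and its bound does not depend on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
For $D=c_0$ the equality is the theorem of Brown and Guentner \cite{BG}. If $D\neq c_0$, choose a non-increasing sequence $\omega\in c_0\setminus D$, and let $\Ga$ be given by Theorem \ref{thm:rate}.

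Let $\phi$ be positive definite with $\phi(1)=1$ and $\Re\phi\geq1-\e$ on $S$. Then $\phi^*(j)\geq\omega_j$ for all $j\geq j_1$. As $D$ contains the finitely supported sequences, $\phi^*\in D$ would imply $\omega\in D$. So $\phi\notin D$, and Lemma \ref{lem:gap} gives $C^*_D(\Ga)\neq C^*(\Ga)$.
\end{proof}

\subsection{The case of logarithmic girth}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Take $q_n=1$ for all $n$, and let $\Ga$ and $\psi$ be as above. The Cayley graph of $\Ga$ contains isometric copies of $8$-regular finite graphs whose girth tends to infinity. So it does not have property A \cite{Wil}, and $\Ga$ is not exact \cite{Oz}. It remains to show that $|\{g:\psi(g)\leq M\}|$ grows at most exponentially in $M$.

Since $X_n$ has at most $(\ell_n')^6$ vertices and covers $Y(\ell'_n)$, there is $C$ with $|X_n|\leq e^{C\rho_n}$ for all $n$. A \emph{syllable of weight $1$} is an element of $S\cup S^{-1}$. For $j>1$, a \emph{syllable of weight $j$} is the element of $\Ga$ read along a path in some $Z_n$ with $\rho_n\leq4j$ whose endpoints are separated by exactly $j$ walls.

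Such an element is determined by $n$, by the image $x\in X_n$ of the initial vertex, and by the set of $j$ edges of $X_n$ corresponding to the separating walls. This set is an edge-disjoint union of a possibly empty path starting at $x$ and at most $j/\rho_n$ cycles. To describe it, record the lengths of these paths, their initial vertices and their successive steps. For given $n$ this leaves at most
$$2^j\,|X_n|^{1+j/\rho_n}\,8^j\leq(16e^{5C})^j$$
possibilities. As $n\leq\rho_n\leq4j$, there is $C_1$ such that there are at most $C_1^j$ syllables of weight $j$, for every $j\geq1$.

Now let $\gamma$ be a geodesic from $1$ to $g$, and order the long relators along $\gamma$. Remove from each $\gamma_R$ its overlap with the earlier ones. By \eqref{eq:overlap} this overlap is an initial segment shorter than $L(R)$, and $L(R)\leq\rho(R)/4\leq\tau(R)/2$. So what remains is a syllable of weight between $\rho(R)/4$ and $2\tau(R)$. By \eqref{eq:lower}, $g$ is a product of syllables of total weight at most
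$$\tau_0+2\sum_{R\text{ long}}\tau(R)\leq4\psi(g).$$
There are at most $(2C_1)^j$ products of total weight $j$. Hence $e^{-t\psi}\in\ell^p(\Ga)$ whenever $pt>4\log(2C_1)$.
\end{proof}

\begin{rem}
The groups of Theorems \ref{thm:gap} and \ref{thm:dense} differ only in the choice of the numbers $N_n$. All of them are infinitely presented and non-exact. We do not know whether the $\ell^p$-representations of an exact group with the Haagerup property, or even of a hyperbolic one, are always dense.
\end{rem}

\end{document}
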